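# Extension operations along arbitrary generators: holonomy is the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sattler, and then Cavallo and Sattler, gave sufficient conditions for an extension operation to pass from a category of generating arrows to the left maps of the algebraic weak factorization system it generates. For stacks on a Grothendieck topos we give a necessary and sufficient condition, with no hypothesis on the generators: the operation must have trivial holonomy. The extended operation can then be chosen compatible with composition, and with this structure it is unique up to unique isomorphism. We also treat locally presentable and non-cocomplete base categories.

## 1. Introduction

Let $u:\mathcal I\to\mathcal E^\to$ be a small category of arrows $u_i:A_i\to B_i$, and let $(\mathsf L,\mathsf R)$ be the algebraic weak factorization system (awfs) it generates [G]. Let $P:\mathcal F\to\mathcal E$ be a Grothendieck fibration, for example a category of structured maps fibred by codomain. An *extension operation* along $u$ extends objects over $A_i$ to objects over $B_i$, functorially in the object and in $i$. The problem is to pass from the generators to all left maps.

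### Previous results

Write $\mathrm{Den}(f)=\operatorname{colim}_{u_i\to f}u_i$. Sattler [S, Theorem 5.9] solves the problem under a list of adequacy hypotheses. For a Grothendieck topos [S, Corollary 5.10], he requires that $\mathcal F$ glue along van Kampen colimits and that:

- **(S1)** $u$ is valued in monomorphisms and pullback squares;
- **(S2)** $\mathrm{Den}$ preserves levelwise monomorphisms;
- **(S3)** every colimit $\mathrm{Den}(f)$ is van Kampen.

The strongest later result I know is that of Cavallo and Sattler [CS, §4.3]. They start from an extension operation along $\mathrm{Den}$. They require a class $\mathcal M$ of maps, called a *backdrop*, along whose pushouts and chains $\mathcal F$ glues. The generators must be *compatible* with $\mathcal M$: each $\mathrm{Den}(f)$ lies in $\mathcal M$, and so does the pushout corner map of $\mathrm{Den}(f)\to\mathrm{Den}(f')$ whenever $f\to f'$ is levelwise in $\mathcal M$.

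Both results give sufficient conditions for existence. The general theorem on compatibility with composition in [CS] is proved only for thin double categories.

### New results

Given an operation $e$ along $u$ and an object $x$ over $X$, attach one cell $B_i$ to $X$ for each map $A_i\to X$, and use $e$ to extend $x$ over each cell. Every closed zigzag of identifications between cells gives an automorphism. We say that $e$ has *trivial holonomy* if all these automorphisms are identities. Precise definitions are in §2.

**Theorem A.** *Let $\mathcal E$ be a Grothendieck topos, $\mathcal F$ a stack on $\mathcal E$, and $u$ any small category of arrows. For an extension operation $e$ along $u$, the following are equivalent.*

1. *$e$ has trivial holonomy.*
2. *$e$ is isomorphic to the restriction of an extension operation along the $\mathsf L$-coalgebras.*
3. *$e$ is isomorphic to the restriction of a compositional extension operation along the $\mathsf L$-coalgebras.*

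*Restriction is an equivalence from the category of compositional operations along the $\mathsf L$-coalgebras to the category of operations along $u$ with trivial holonomy. Each compositional operation extends further, compositionally, to the copointed endofunctor coalgebras, and indeed to all maps equipped with natural lifts against the algebraically fibrant objects.*

**Corollary B.** *In [S, Corollary 5.10], hypothesis (S2) can be deleted, and (S3) is needed only for maps $f:X\to1$. Hypothesis (S3) cannot be deleted, even if (S1) and (S2) are kept.*

The positive statements follow from Theorem 2.2, which also strengthens the conclusion of Sattler's theorem in non-cocomplete categories. Example 7.1 is covered by Theorem A but violates (S2) and (S3) and admits no suitable backdrop.

### Method and credit

The earlier proofs lift every colimit of Kelly's free algebra sequence [K] to $\mathcal F$. Here we construct just one algebra in $\mathcal F$, with no universal property, by a small object argument. Pulling it back gives an algebra over the free one. Two further applications of the same existence theorem show that this algebra is free.

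Running a small object argument inside a stack is an idea from Shulman's construction of universes [Sh, §5]. Proposition 5.1 is a fibred analogue of Bourke and Garner's description of weak maps [BG2]. The holonomy criterion is related to König and Wolter's path uniqueness condition for van Kampen colimits [KW].

We work classically, with choice, and make no constructive claims. All categories are locally small.

## 2. Definitions and the general theorem

### 2.1 Descent

Write $\mathcal F(X)$ for the fibre over $X$, and $\mathcal F_c$ for the wide subcategory of cartesian arrows. We use the following standard facts freely:

- If $g$ and $gf$ are cartesian, so is $f$.
- A vertical cartesian arrow is invertible.
- Parallel arrows over the same map are equal if they agree after postcomposition with a cartesian arrow.

Let $D:\mathcal K\to\mathcal E$ have colimit $C$. A *descent datum* is a functor $y:\mathcal K\to\mathcal F_c$ over $D$. With vertical natural transformations in $\mathcal F$ as morphisms, these form a category $\mathrm{Desc}(D)$.

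We say that $\mathcal F$ is *separated* for $D$ if the pullback functor $\mathcal F(C)\to\mathrm{Desc}(D)$ is fully faithful. It *has descent* for $D$ if this functor is an equivalence. A datum is *effective* if it has a cocone of cartesian arrows over the colimit cocone. A colimit is *van Kampen* if the codomain fibration has descent for it.

**Lemma 2.1.** *If $\mathcal F$ is separated for $D$, every cartesian cocone $(y_k\to\bar y)$ over the colimit cocone is a colimit in both $\mathcal F$ and $\mathcal F_c$.*

*Proof.* A cocone $(y_k\to z)$ induces $g:C\to Pz$, and amounts to a morphism from $y$ to the descent datum of $g^*z$. This morphism comes from a unique vertical arrow $\bar y\to g^*z$. If the cocone is cartesian, the morphism of data is invertible, and hence so is that arrow. ∎

For $W\in\mathcal E$, let $W\downarrow D$ be the category of pairs $(k,p:W\to D_k)$. A datum $y$ gives a functor
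$$W\downarrow D\longrightarrow\mathcal F(W),\qquad (k,p)\longmapsto p^*y_k,$$
which inverts all arrows. It therefore defines transport along zigzags. The datum has *trivial holonomy* if transport along every closed zigzag is the identity, for every $W$.

### 2.2 Extension operations

Let $v:\mathcal A\to\mathcal E^\to$ be a category of arrows $v_a:A_a\to B_a$. Let $\mathcal A\times_{\mathcal E}\mathcal F$ be the category of pairs $(a,x)$ with $x\in\mathcal F(A_a)$.

An *extension operation* along $\mathcal A$ consists of

- a functor $e:\mathcal A\times_{\mathcal E}\mathcal F\to\mathcal F$ over $(a,x)\mapsto B_a$, such that $e(\xi,\phi)$ is cartesian whenever $\phi$ is;
- natural cartesian arrows $\iota_{a,x}:x\to e(a,x)$ over $v_a$.

Morphisms are vertical natural transformations $\theta$ with $\theta\iota=\iota'$. This defines a category $\mathrm{Ext}(\mathcal A)$.

A *concrete double category* $\mathbb A$ over $\mathcal E$ is a category of arrows with $v$ faithful, equipped with functorial identities $1_X$ and composites $ba$ lifting those of $\mathcal E$. These must be associative and unital.

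An operation along $\mathbb A$ is *compositional* when equipped with natural vertical isomorphisms
$$\gamma_{b,a}:e(b,e(a,x))\to e(ba,x)$$
satisfying
$$\gamma_{b,a}\,\iota_b\,\iota_a=\iota_{ba},\qquad \gamma_{1,a}\,\iota_1=\mathrm{id}=\gamma_{a,1}\,e(a,\iota_1),\qquad \gamma_{c,ba}\,e(c,\gamma_{b,a})=\gamma_{cb,a}\,\gamma_{c,b}.\tag{1}$$
Morphisms must also satisfy $\theta_{ba}\,\gamma=\gamma'\,\theta_b\,e(b,\theta_a)$. This defines $\mathrm{CExt}(\mathbb A)$.

A *lift* of a pointed endofunctor $(T,\tau)$ of $\mathcal E$ is a pointed endofunctor $(S,\sigma)$ of $\mathcal F$ strictly over it, such that $S$ preserves cartesian arrows and the components of $\sigma$ are cartesian. A lift of a monad is defined in the same way, with the components of the multiplication also cartesian. Morphisms of lifts are vertical morphisms of pointed endofunctors, respectively of monads. We write $\mathrm{Lift}(-)$ for these categories.

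Lifts can be pulled back to operations. Suppose given natural maps $r_a:B_a\to TA_a$ with $r_av_a=\tau_{A_a}$. For a lift $S$, choose cartesian arrows
$$r_{a,x}:(r^*S)(a,x)\to Sx\quad\text{over }r_a.$$
There is a unique extension operation structure on $r^*S$ for which these arrows are natural and $r_{a,x}\iota_{a,x}=\sigma_x$. The construction is functorial in $S$.

### 2.3 The one-step functor

Let $\mathcal I/X$ be the category of pairs $(i,p:A_i\to X)$. Form $\mathcal K_X$ from $(\mathcal I/X)\times\{0\to1\}$ by adjoining an object $*$ with a unique arrow from each $(i,p,0)$. Let $D_X:\mathcal K_X\to\mathcal E$ be the diagram of all the spans
$$X\xleftarrow{\ p\ }A_i\xrightarrow{\ u_i\ }B_i.$$
Put $TX=\operatorname{colim}D_X$, with legs $\tau_X:X\to TX$ and $c_{i,p}:B_i\to TX$. Thus $\tau_X$ is a pushout of $\mathrm{Den}(X\to1)$ when the latter exists. Put $c_i=c_{i,\mathrm{id}}:B_i\to TA_i$.

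An operation $e$ along $u$ and an object $x\in\mathcal F(X)$ give a descent datum $D^e_x$ on $D_X$, consisting of the spans
$$x\longleftarrow p^*x\longrightarrow e(i,p^*x).$$
We say that $e$ is *effective*, or has *trivial holonomy*, if every $D^e_x$ has that property.

### 2.4 Left maps

We assume that $\mathcal E$ has a terminal object, that the colimits $TX$ exist, and that $u$ generates an awfs. The last condition means that $u$ lifts to the $\mathsf L$-coalgebras, and that canonical fillers identify $\mathsf R$-algebras with maps equipped with natural lifts against $u$. All of this holds when $\mathcal E$ is locally presentable [G, BG1]. In that case $T$ is accessible: it preserves $\kappa$-filtered colimits once all $A_i$ are $\kappa$-presentable.

An $\mathsf R$-algebra structure on $Z\to1$ is the same as a $T$-algebra structure on $Z$, that is, a retraction of $\tau_Z$. Hence the fibrant replacement monad $(R,\eta,\mu)$ is the monad of free $T$-algebras. Write $\alpha_X:TRX\to RX$ for the structure map, and put $t_X=\alpha_X\,T\eta_X:TX\to RX$.

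Let $\mathbb S$ be the concrete double category of pairs
$$a=(v_a:A\to B,\ r_a:B\to RA),\qquad r_av_a=\eta_A.$$
Its morphisms are the squares commuting with $r$. Composition is given by $r_{ba}=\mu\,Rr_a\,r_b$. By the Yoneda lemma, $r_a$ is the same as a natural choice of lifts of $v_a$ against algebraically fibrant objects.

Let $\mathbb L$ and $\mathbb L_p$ be the concrete double categories of comonad coalgebras and copointed endofunctor coalgebras for $\mathsf L$. Canonical fillers are natural, and the filler for a composite is obtained by successive lifting [BG1, §2; CS]. So taking $r_a$ to be the canonical extension of $\eta_A$ defines double functors
$$\mathbb L\to\mathbb L_p\to\mathbb S.$$
For a generator this gives
$$r_{u_i}=t_{A_i}c_i.\tag{2}$$

Let $\ell_X$ be the cofree coalgebra on $X\to1$. Its underlying map is $\eta_X$, and $r_{\ell_X}=\mathrm{id}$. In both $\mathbb L$ and $\mathbb S$ there are natural morphisms
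$$\rho_a=(\mathrm{id},r_a):a\to\ell_{A_a}.\tag{3}$$
In $\mathbb S$ this is immediate. In $\mathbb L$, the morphism $\rho_a$ is the transpose of the square $(\mathrm{id},!):v_a\to(A_a\to1)$.

### 2.5 The general theorem

For a set $J$ of maps, $\operatorname{cof}J$ denotes the retracts of transfinite composites of pushouts of maps in $J$. A *chain* is a diagram indexed by a nonzero limit ordinal. We consider three alternative hypotheses.

**(H1)** $\mathcal E$ is locally presentable, $T$ is accessible, and $J$ is a set of maps such that $\operatorname{cof}J$ contains all regular monomorphisms. The fibration $\mathcal F$ has descent for pushouts of maps in $J$ and for all chains.

**(H2)** $\mathcal E$ is locally presentable, $T$ is accessible, and $J$ is a set of maps such that $\operatorname{cof}J$ contains every $\tau_X$. The fibration $\mathcal F$ has descent for pushouts of maps in $J$ and for chains in $\operatorname{cof}J$.

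**(H3)** There are a nonzero limit ordinal $\kappa$ and a wide subcategory $\mathcal M\subseteq\mathcal E$ with the following properties.

- (i) Pushouts of maps in $\mathcal M$ exist and lie in $\mathcal M$. Chains in $\mathcal M$ of length at most $\kappa$ have colimits in $\mathcal E$. For length less than $\kappa$, these are also colimits in $\mathcal M$.
- (ii) Each $\tau_X$ lies in $\mathcal M$. If $X\to Y$ lies in $\mathcal M$, so does $Y\sqcup_XTX\to TY$. The functor $T$ preserves colimits of $\kappa$-chains in $\mathcal M$.
- (iii) $\mathcal F$ has descent for the colimits in (i).

**Theorem 2.2.** *Assume (H1), (H2) or (H3).*

*(a) There are equivalences*
$$\mathrm{CExt}(\mathbb S)\simeq\mathrm{CExt}(\mathbb L)\simeq\mathrm{Lift}(R)\simeq\mathrm{Lift}(T),$$
*the first given by restriction.*

*(b) Suppose also that $\mathcal F$ is separated for every $D_X$. Then restriction $\mathrm{CExt}(\mathbb L)\to\mathrm{Ext}(\mathcal I)$ is fully faithful, and its essential image consists of the effective operations. The restriction of any operation along $\mathbb L$, compositional or not, is effective.*

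**Remark 2.3 (comparison with earlier work).** Like [CS], we work with an abstract fibration. Sattler works with $\mathcal F\to\mathcal E^\to$ and the arrows over pullback squares. These are the cartesian arrows whenever that functor reflects cartesian arrows, as it does for full subcategories and for categories of lifting structures. We read his condition of lifting colimits as descent, so that morphisms glue as well as objects. All comparisons in this paper use these conventions.

Suppose that $\mathcal F$ has descent for the domain and codomain colimits of $\mathrm{Den}(X\to1)$, and for the pushout that produces $\tau_X$ from it. Then it has descent for $D_X$: first glue the $A_i$ and the $B_i$, then glue along the pushout. In this case every operation is effective.

Sattler's hypotheses give this descent, and they give (H3) by the proof of [S, Proposition 4.5]. So, when $\mathcal E$ has a terminal object, Theorem 2.2 contains [S, Theorem 5.9]. It adds agreement on the generators, compositionality, uniqueness, and extension to $\mathbb S$. Hypothesis (H3) is also the setting of [CS]. There an operation along $\mathrm{Den}$ pushes out to a lift of $T$, and part (a) applies.

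## 3. Existence of algebras

In §§3–4, $(T,\tau)$ may be any pointed endofunctor satisfying one of (H1)–(H3). Free $T$-algebras exist by [K], or under (H3) by the result quoted below. We write $R$ for their monad.

Fix a lift $(S,\sigma)$ of $T$. An *$S$-algebra* is a pair $(z,\zeta:Sz\to z)$ with $\zeta\sigma_z=\mathrm{id}$. It is *cartesian* if $\zeta$ is.

**Theorem 3.1.** *Every $x\in\mathcal F$ has a cartesian arrow to a cartesian $S$-algebra.*

*Proof.* We work entirely in $\mathcal F_c$. By Lemma 2.1, any diagram lying over one of the colimits named in the hypothesis has a colimit, and $P$ preserves it.

Suppose first that (H3) holds. We use the following result [CS, §2], which refines [S, Theorem 3.7] and [K]: *a pointed endofunctor on any category satisfying (H3)(i) and (ii) has free algebras.* These conditions pass from $(\mathcal E,\mathcal M,T)$ to $(\mathcal F_c,P^{-1}\mathcal M,S)$. Only the preservation of $\kappa$-chains needs comment. The functor $T$ preserves $\mathcal M$, because $TX\to TY$ factors through $Y\sqcup_XTX$. So $S$ sends the colimit cocone of such a chain to a cartesian cocone over the colimit of a chain in $\mathcal M$, and Lemma 2.1 applies. This proves the theorem under (H3).

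Now assume (H1) or (H2). Choose a regular cardinal $\kappa$ such that $\mathcal E$ is locally $\kappa$-presentable, $T$ preserves $\kappa$-filtered colimits, and the domains and codomains of maps in $J$ are $\kappa$-presentable.

**Step 1: solving a set of problems.** A *problem* at $z\in\mathcal F(Z)$ is a triple
$$(j:A\to B)\in J,\qquad b:B\to TZ,\qquad h:(bj)^*Sz\to z.$$
An arrow $f:z\to z'$ *solves* it if $fh$ extends along $(bj)^*Sz\to b^*Sz$. Call $z$ *saturated* if $\mathrm{id}_z$ solves every problem at $z$.

The problems at $z$ form a set, even when the fibres of $\mathcal F$ are large. Well-order them and successively push out the arrows $(bj)^*Sz\to b^*Sz$, taking colimits at limit stages. This gives an arrow $z\to z^+$, lying over $\operatorname{cof}J$, that solves all of them.

**Step 2: a saturated object.** Define $(z_\beta)_{\beta\le\kappa}$ by $z_0=x$, by colimits at limit ordinals, and by the successor arrows
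$$z_\beta\to z_\beta^+\xrightarrow{\ \sigma\ }S(z_\beta^+)=z_{\beta+1}\quad\text{under (H1)},\qquad z_\beta\to z_\beta^+=z_{\beta+1}\quad\text{under (H2)}.$$
Put $z=z_\kappa$, $Z_\beta=Pz_\beta$ and $Z=Pz$.

Let $(j,b,h)$ be a problem at $z$. For some $\beta<\kappa$, the map $b$ factors through a map $b':B\to TZ_\beta$, and $Ph$ factors through $Z_\beta$. Since $Sz_\beta\to Sz$ is cartesian, we may identify the arrow $(bj)^*Sz\to b^*Sz$ with $(b'j)^*Sz_\beta\to b'^*Sz_\beta$. Since $z_\beta\to z$ is cartesian, $h$ factors through it.

The problem therefore comes from a problem at $z_\beta$, which is solved in $z_\beta^+$. So $z$ is saturated.

**Step 3: $\tau_Z$ lies in $\operatorname{cof}J$.** Under (H2) this is assumed. Under (H1), put $Y_\beta=P(z_\beta^+)$, so that $Z=\operatorname{colim}_{\beta<\kappa}Y_\beta$. By construction, $Y_\beta\to Z$ factors through $\tau_{Y_\beta}$. Hence
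$$Z\longrightarrow Z\sqcup_{Y_\beta}TY_\beta$$
is a split monomorphism, and is therefore the equalizer of its cokernel pair.

These maps form a $\kappa$-chain with colimit $\tau_Z$. In $\mathcal E$, $\kappa$-filtered colimits commute with equalizers and with cokernel pairs. So $\tau_Z$ is a regular monomorphism and lies in $\operatorname{cof}J$. (This is the standard argument for pure morphisms [AR, Chapter 2].)

**Step 4: $\sigma_z$ has a retraction.** By the small object and retract arguments, there is a transfinite composite
$$Z=C_0\to C_1\to\cdots\to C_\lambda$$
of pushouts of maps in $J$, together with maps $s:TZ\to C_\lambda$ and $q:C_\lambda\to TZ$ under $Z$ such that $qs=\mathrm{id}$. Let $y_\beta$ be the pullback of $Sz$ to $C_\beta$, with $y_0=z$.

We construct compatible arrows $h_\beta:y_\beta\to z$, starting from $h_0=\mathrm{id}$. At a limit stage, $y_\beta$ is the colimit of its predecessors by Lemma 2.1, which determines $h_\beta$.

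At a successor stage, write $C_{\beta+1}=C_\beta\sqcup_AB$ with $j:A\to B$ in $J$, and let $b:B\to TZ$ be the induced map. By Lemma 2.1,
$$y_{\beta+1}=y_\beta\sqcup_{(bj)^*Sz}b^*Sz.$$
The composite $(bj)^*Sz\to y_\beta\to z$ defines a problem at $z$. A solution gives $h_{\beta+1}$.

Finally, $s$ lifts to a section $\hat s$ of $y_\lambda\to Sz$. The arrows $\hat s\sigma_z$ and $y_0\to y_\lambda$ lie over the same map and agree after composition with $y_\lambda\to Sz$, so they are equal. Thus $\zeta=h_\lambda\hat s$ satisfies $\zeta\sigma_z=\mathrm{id}$. ∎

## 4. Free algebras

Cartesian algebras can be pulled back. Let $(z,\zeta)$ be one, let $g:(Y,\alpha)\to(Pz,P\zeta)$ be a $T$-algebra map, and let $\bar g:g^*z\to z$ be cartesian over $g$. Then $\zeta\,S\bar g$ factors uniquely through $\bar g$ by an arrow over $\alpha$. This arrow is cartesian, and it satisfies the unit law, as one checks after composing with $\bar g$. So $g^*z$ is a cartesian algebra and $\bar g$ is an algebra map.

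**Proposition 4.1.** *Let $x\in\mathcal F(X)$.*

*(a) There are a cartesian algebra $(\bar x,\bar\zeta)$ over the free algebra $(RX,\alpha_X)$ and a cartesian arrow $\nu:x\to\bar x$ over $\eta_X$.*

*(b) Any such $\nu$ exhibits $\bar x$ as free on $x$ among all $S$-algebras in $\mathcal F$.*

*(c) If $\phi:x\to z$ is a cartesian arrow to a cartesian algebra, its extension $\bar x\to z$ is cartesian.*

*Proof.* (a) Take $\phi:x\to z$ from Theorem 3.1. Extend $P\phi$ to an algebra map $g:RX\to Pz$. Put $\bar x=g^*z$, and factor $\phi$ through it.

(b) Let $(z,\zeta)$ be any $S$-algebra and $\phi:x\to z$ any arrow. Let $g:RX\to Pz$ be the algebra map extending $P\phi$.

*Existence.* Let $\mathcal H$ be the category of spans
$$\bar x\xleftarrow{\ k\ }y\xrightarrow{\ h\ }z,\qquad k\text{ cartesian},\quad Ph=g\,Pk,$$
and maps of spans. The functor $(y,k,h)\mapsto Py$ is a fibration. It is equivalent to the discrete fibration of the presheaf
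$$W\longmapsto\coprod_{w:W\to RX}\mathcal F(W)(w^*\bar x,\ w^*g^*z).$$
This presheaf turns every colimit for which $\mathcal F$ is separated into a limit. So $\mathcal H$ satisfies the same hypothesis (H1), (H2) or (H3) as $\mathcal F$.

Because $g$ is an algebra map, the formula
$$(y,k,h)\longmapsto(Sy,\ \bar\zeta\,Sk,\ \zeta\,Sh),$$
with unit $\sigma_y$, defines a lift of $T$ to $\mathcal H$.

Apply (a) to this lift and the object $(x,\nu,\phi)$. We get a span $(y,k,h)$ over $RX$, an algebra structure on $y$ over $\alpha_X$ for which $k$ and $h$ are algebra maps, and an arrow $n:x\to y$ over $\eta_X$ with $kn=\nu$ and $hn=\phi$.

Now $Pk$ is an algebra endomorphism of $RX$ with $Pk\,\eta_X=\eta_X$, so it is the identity. Hence $k$ is invertible, and $hk^{-1}$ is an algebra map extending $\phi$.

*Uniqueness.* Let $\psi_1,\psi_2:\bar x\to z$ be algebra maps extending $\phi$. Let $\mathcal H'$ be the category of cartesian arrows $k:y\to\bar x$ with $\psi_1k=\psi_2k$. As a fibration over $\mathcal E$, it is equivalent to a sieve on $RX$. It has the required descent because the cocones of Lemma 2.1 are jointly epic. The formula $k\mapsto\bar\zeta\,Sk$ lifts $T$ to $\mathcal H'$.

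Apply (a) to $\nu\in\mathcal H'$. As above, we obtain an invertible $k\in\mathcal H'$. So $\psi_1=\psi_2$.

(c) The construction in (a) produces an algebra whose map to $z$ is cartesian. By (b), this algebra is isomorphic to $\bar x$ under $x$. ∎

**Theorem 4.2.** *The functor $t^*:\mathrm{Lift}(R)\to\mathrm{Lift}(T)$ is an equivalence.*

*Proof.* *Essential surjectivity.* Given $S$, let $(N,\nu,m)$ be the monad of free $S$-algebras, with $Nx=\bar x$. By the universal property of $RX$, it lies strictly over $R$. By Proposition 4.1(c), $N$ preserves cartesian arrows and $m$ has cartesian components. The natural arrows $\bar\zeta\,S\nu:Sx\to Nx$ are cartesian over $t_X$ and preserve the units. Hence $S\cong t^*N$.

*Full faithfulness.* Let $N$ be any lift of $R$, and put $S=t^*N$, with cartesian arrows $t_x:Sx\to Nx$. Then $\zeta_x=m_xt_{Nx}$ makes $Nx$ a cartesian $S$-algebra over $\alpha_X$. It is free on $x$ by Proposition 4.1(b). Naturality and the monad laws show that all $N\phi$ and $m_x$ are algebra maps, and that $t_x=\zeta_x\,S\nu_x$.

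Let $N'$ be another lift, and let $\theta:S\to S'$ be a morphism. Give $N'x$ the $S$-algebra structure $\zeta'_x\theta_{N'x}$. There is a unique $S$-algebra map $\chi_x:Nx\to N'x$ with $\chi_x\nu_x=\nu'_x$. It is vertical by freeness of $RX$, and natural by freeness of $Nx$.

The two algebra maps $\chi\,m$ and $m'\,\chi_{N'}\,N\chi$ from $NNx$ to $N'x$ both restrict to $\chi_x$ along $\nu_{Nx}$. They are therefore equal, so $\chi$ is a monad morphism. It restricts to $\theta$, since
$$\chi\,t=\chi\,\zeta\,S\nu=\zeta'\,\theta_{N'}\,S\nu'=t'\,\theta.$$

Conversely, any monad morphism $\chi$ with $\chi t=t'\theta$ satisfies
$$\chi\,\zeta=m'\,\chi_{N'}\,t_{N'}\,S\chi=\zeta'\,\theta_{N'}\,S\chi.$$
Its components are thus the algebra maps just constructed. ∎

## 5. Proof of Theorem 2.2

**Proposition 5.1.** *For $\mathbb A=\mathbb L$ or $\mathbb S$, the assignment $N\mapsto r^*N$ gives an equivalence $\mathrm{Lift}(R)\to\mathrm{CExt}(\mathbb A)$.*

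*Proof.* For a pointed endofunctor $(N,\nu)$ and a natural transformation $m:NN\to N$, write $g*f=m\circ Ng\circ f$. Without assuming the monad laws, we have
$$(g*f)h=g*(fh),\qquad (gh)*f=g*(Nh\circ f),\qquad Nh\circ(g*f)=(Nh\circ g)*f.\tag{4}$$

Given a lift $N$ of $R$, put $e=r^*N$. Define $\gamma$ by
$$r_{ba,x}\,\gamma_{b,a}=r_{a,x}*r_{b,e(a,x)}.\tag{5}$$
Both $r_{ba,x}$ and the right side are cartesian over $r_{ba}$. So (5) determines a vertical isomorphism, which is natural by (4).

Compose the unit and associativity equations of (1) with the relevant cartesian arrow $r$. By (4) and (5), and suppressing objects, they become
$$r_a*\nu=r_a=\nu*r_a,\qquad (r_a*r_b)*r_c=r_a*(r_b*r_c).\tag{6}$$
These are the laws of Kleisli composition. The first equation of (1) becomes $(r_a*\nu)\iota_a=\nu$, which also holds. So $e$ is compositional.

*Essential surjectivity.* Given $(e,\gamma)$, use (3) to define
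$$Nx=e(\ell_X,x),\qquad \nu_x=\iota_{\ell_X,x},\qquad r_{a,x}=e(\rho_a,\mathrm{id}_x).\tag{7}$$
This is a lift of the pointed endofunctor $(R,\eta)$. The arrows $r_{a,x}$ exhibit $e$ as $r^*N$, and $r_{\ell_X,x}=\mathrm{id}$. Put
$$m_x=r_{\ell_{RX}\ell_X,\,x}\circ\gamma_{\ell_{RX},\ell_X}.$$
This arrow is natural in $x$ and cartesian over $\mu_X$.

Let $a:A\to B$ and $b:B\to C$ be objects of $\mathbb A$. Apply naturality of $\gamma$ to the composable morphisms
$$\rho_a:a\to\ell_A,\qquad \ell_{r_a}\rho_b:b\to\ell_{RA},$$
and compose with $r_{\ell_{RA}\ell_A,\,x}$. The result is (5). Hence (1) implies (6).

Take $a=\ell_X$, $b=\ell_{RX}$ and $c=\ell_{RRX}$ in (6). All three arrows $r$ are then identities, and (6) becomes the monad laws for $(N,\nu,m)$. Thus $(e,\gamma)$ comes from a lift of $R$.

*Full faithfulness.* Let $\theta:r^*N\to r^*N'$ be a morphism of the underlying operations. Its components at the objects $\ell_X$ form a vertical morphism $\chi:N\to N'$ of pointed endofunctors. Naturality for $\rho_a$ gives $r'_{a,x}\theta_{a,x}=\chi_xr_{a,x}$. This equation is a bijection between such $\theta$ and such $\chi$.

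After composition with $r'_{ba,x}$, compatibility of $\theta$ with $\gamma$ reads
$$\chi\,m\circ Nr_a\circ r_b=m'\,\chi_{N'}\,N\chi\circ Nr_a\circ r_b.$$
This holds if $\chi$ is a monad morphism. The converse follows by taking $a=\ell_X$ and $b=\ell_{RX}$. ∎

**Proposition 5.2.** *If $\mathcal F$ is separated for every $D_X$, then $c^*:\mathrm{Lift}(T)\to\mathrm{Ext}(\mathcal I)$ is fully faithful. Its essential image consists of the effective operations.*

*Proof.* An arrow $\phi:x\to x'$ over $f$ induces vertical arrows $\phi_p:p^*x\to(fp)^*x'$. The arrows $\phi$, $\phi_p$ and $e(i,\phi_p)$ form a map of diagrams $D^e_x\to D^e_{x'}$, over the reindexing $(i,p)\mapsto(i,fp)$. This is functorial in $\phi$ and natural in $e$.

Suppose that $e=c^*S$. The arrow $\sigma_x$ and the composites
$$e(i,p^*x)\to S(p^*x)\to Sx$$
form a cartesian cocone over the colimit cocone of $D_X$. So $e$ is effective, and by Lemma 2.1 we have $Sx=\operatorname{colim}D^e_x$, naturally in $x$.

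A morphism $\theta:c^*S\to c^*S'$ therefore induces a morphism $S\to S'$ on colimits. The legs at $(i,\mathrm{id})$ show that it restricts to $\theta$. Any morphism of lifts restricting to $\theta$ is determined on all the legs, so it is this one.

Conversely, suppose that $e$ is effective. Let $Sx$ be the vertex of a cartesian cocone on $D^e_x$ over the colimit cocone, and let $\sigma_x$ be its leg at $*$. By Lemma 2.1, the maps of diagrams above make $S$ a lift of $T$. The legs $e(i,x)\to Sx$ at $(i,\mathrm{id})$ are natural in $(i,x)$, and they exhibit $e$ as $c^*S$. ∎

*Proof of Theorem 2.2.* The equivalences of Proposition 5.1 commute with restriction from $\mathbb S$ to $\mathbb L$. Together with Theorem 4.2, this proves (a).

By (2), the restriction of $r^*N$ to $\mathcal I$ is naturally isomorphic to $c^*t^*N$. So Proposition 5.2 proves the first assertion of (b).

Finally, (7) does not use $\gamma$. Hence every operation along $\mathbb L$ has the form $r^*N$ for a lift $N$ of the pointed endofunctor $(R,\eta)$. Its restriction $c^*t^*N$ is effective by Proposition 5.2. ∎

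## 6. Stacks on a topos

Let $\mathcal E$ be a Grothendieck topos. A *stack* means a stack for the canonical topology, whose covers are the small jointly epimorphic families. Examples include the codomain fibration and any pullback-stable class of maps in which membership is local on the base.

**Lemma 6.1.** *A stack is separated for every small diagram $D$. A descent datum on $D$ is effective if and only if it has trivial holonomy.*

*Proof.* The colimit legs $d_k:D_k\to C$ form a cover. Colimits of sheaves are sheafifications of objectwise colimits. So if $p:W\to D_k$ and $q:W\to D_l$ satisfy $d_kp=d_lq$, there is a cover of $W$ on each member $V$ of which $p$ and $q$ are joined by a zigzag in $V\downarrow D$.

Consider a morphism between the descent data of two objects over $C$. It commutes with transport along zigzags. Its components therefore agree locally on $D_k\times_CD_l$, and hence agree there. They glue uniquely, which proves separatedness.

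If $y$ has a cartesian cocone with vertex $\bar y$, then $p^*y_k\cong(d_kp)^*\bar y$, compatibly with transport. Since $d_kp$ is constant along zigzags, the holonomy is trivial.

Conversely, suppose that $y$ has trivial holonomy. For $p$ and $q$ as above, transport defines local isomorphisms $p^*y_k\to q^*y_l$. They are independent of the chosen zigzags and stable under restriction, so they glue to an isomorphism $\psi_{p,q}$ over $W$.

These isomorphisms are stable under restriction and satisfy the cocycle identity, since both properties hold locally. They are thus gluing data for the cover $(d_k)$. The stack condition gives $\bar y\in\mathcal F(C)$ with cartesian arrows $y_k\to\bar y$ inducing the isomorphisms $\psi$. These arrows form a cocone, because for $\xi:k\to l$ the isomorphism $\psi_{\mathrm{id},D_\xi}$ is transport along $\xi$. ∎

**Lemma 6.2.** *A stack has descent for all chains and for pushouts of monomorphisms.*

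*Proof.* For a chain, each component of $W\downarrow D$ is a directed poset. Every closed zigzag has an upper bound, so its transport is trivial.

For a span $B\leftarrow A\to C$ with $A\to B$ monic, consider the graph of nonidentity arrows of $W\downarrow D$. A cycle would pass through an element of $\mathcal E(W,B)$ with two distinct neighbours in $\mathcal E(W,A)$, which is impossible. So the graph is a forest, and again all holonomy is trivial. Apply Lemma 6.1. ∎

*Proof of Theorem A.* The monomorphisms of a Grothendieck topos are $\operatorname{cof}J$ for a set $J$ of monomorphisms [B, Proposition 1.12]. Thus Lemma 6.2 gives (H1). By Lemma 6.1, $\mathcal F$ is separated for each $D_X$, and the effective operations are exactly those with trivial holonomy. Apply Theorem 2.2. For the last assertion, use $\mathbb L\to\mathbb L_p\to\mathbb S$. ∎

The same verification of (H1), combined with Theorem 4.2, gives a statement with no side condition.

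**Corollary 6.3.** *Let $T$ be any accessible pointed endofunctor of a Grothendieck topos. For every stack, the category of lifts of $T$ is equivalent to the category of lifts of the free monad on $T$.*

*Proof of Corollary B.* Assume (S1), assume (S3) for maps $X\to1$, and let $\mathcal F$ have descent for van Kampen colimits.

By (S1), the classifying maps $B_i\to\Omega$ of the $u_i$ form a cocone. Since colimits are stable under pullback, $\mathrm{Den}(X\to1)$ is a pullback of $1\to\Omega$. It is therefore monic, and so is its pushout $\tau_X$.

Chains and pushouts of monomorphisms are van Kampen, by Lemma 6.2 for the codomain fibration. So (H2) holds, with $J$ generating the monomorphisms. By Remark 2.3, $\mathcal F$ has descent for every $D_X$. Theorem 2.2 now extends every operation along $u$ to $\mathbb S$, and hence to $\mathbb L_p$.

The last assertion is Example 7.2. ∎

## 7. Examples and sharpness

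### Example 7.1: cones

In simplicial sets, take $\mathcal I=\Delta$ and $u_n:\Delta^n\to\Delta^n\star\Delta^0$. Then (S1) holds. Since $-\star\Delta^0$ preserves connected colimits,
$$TX=\coprod_{C\in\pi_0X}C\star\Delta^0.$$
Condition (S2) fails, because $T(\partial\Delta^1)\to T\Delta^1$ identifies the two cone points.

*Covering maps* have an extension operation along $u$, sending $Y\to\Delta^n$ to $\pi_0Y\times\Delta^{n+1}$. Its holonomy at the cone points is ordinary monodromy. Accordingly, the connected double cover of a circle does not extend over the cone, and hence not along $\eta$. By the positive part of Corollary B, (S3) fails too.

*Left fibrations* form a stack, and have the operation
$$(Y\to\Delta^n)\longmapsto(Y\star\Delta^0\to\Delta^n\star\Delta^0).$$
Indeed, $-\star\Delta^0$ preserves pullback squares. It also preserves left fibrations: for a simplex ending at the cone point, the part outside the cone point lies in the last face, which belongs to every left horn.

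This operation is effective, as one sees by pulling back $Y\star\Delta^0$ along $TX\to X\star\Delta^0$. So Theorem A applies.

However, there is no backdrop $\mathcal M$ compatible with $u$ for whose pushouts left fibrations have descent. To see this, note that the squares $u_n\to f$ are the $n$-simplices of a simplicial set $K_f$, and that $\mathrm{Den}(f)=\tau_{K_f}$. In particular, $\mathcal M$ contains $u_0=\mathrm{Den}(\mathrm{id}_{\Delta^0})$.

Let $f$ and $f'$ be the inclusions of $\{0\}$ and $\Delta^{\{0,1\}}$ into $\Delta^2\sqcup_{\Lambda^2_1}\Delta^2$. Then $K_f$ is discrete on the edges out of $0$. The two edges $0\to2$ become connected in $K_{f'}$ through the edge $1\to2$. Compatibility therefore puts into $\mathcal M$ a map
$$g:K_{f'}\sqcup_{K_f}TK_f\to TK_{f'}$$
sending two distinct cone points $c_1,c_2$ to one cone point $c$.

Take two copies of the left fibration $\{c\}\times\{0,1\}\to TK_{f'}$. Identify their pullbacks along $g$ by swapping the two points over $c_1$ only. This datum has nontrivial holonomy. So descent fails for the pushout of $g$ along itself.

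### Example 7.2: (S3) cannot be deleted

Let $\mathcal E$ be the topos of $\mathbb Z/2$-sets, and let $G$ be the free orbit. Let $\mathcal I$ be the group $\mathbb Z/4$, acting on the arrow $\emptyset\to G$ through its quotient $\mathbb Z/2$. Then
$$\mathrm{Den}(X\to Y)=(\emptyset\to Y),$$
so (S1) and (S2) hold. The $T$-algebras are the pointed objects, so $\emptyset\to1$ is the left map $\eta_\emptyset$.

Let $\mathcal F(X)$ be the groupoid of $\mathbb Z/4$-torsors $Q\to X$ in $\mathcal E$ equipped with a $\mathbb Z/4$-equivariant map $\pi:Q\to G$. This structure glues along every van Kampen colimit, and being a torsor is a local property. So $\mathcal F\to\mathcal E^\to$ satisfies Sattler's hypotheses.

Take $Q=G\times\mathbb Z/4\to G$, with $\pi(g,n)=g+n\bmod 2$. Let $k\in\mathbb Z/4$ act by $(g,n)\mapsto(g+k,n+k)$. This action preserves $\pi$ and the torsor structure, and it covers the action on $G$. It is therefore an extension operation along $u$.

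But $\mathcal F(1)$ is empty. On a torsor over $1$, the generator of $\mathbb Z/2$ must act as translation by $0$ or $2$, and neither covers the nontrivial translation of $G$. So there is no extension at all along $\emptyset\to1$.

### Example 7.3: $J$ must be a set

Let $\mathcal E$ be the locally finitely presentable category of sets with a binary relation. Let $X^\triangleright$ be $X$ with a new point $*$ and the new relations $x\to *$ for all $x\in X$. Let $u$ be the functor $A\mapsto(A\to A^\triangleright)$ on finite objects. Then $TX=X^\triangleright$.

Let $\mathcal F\subseteq\mathcal E$ be the full subcategory of irreflexive relations. It is a sieve, hence a discrete fibration, and it is separated for every colimit. It is closed under colimits of chains and under pushouts of embeddings, which are the regular monomorphisms. So it has descent for these colimits.

Since $T$ preserves irreflexivity, $\mathcal F$ has an effective operation along $u$. Yet any retraction $\alpha:Z^\triangleright\to Z$ produces a loop at $\alpha(*)$. Hence $\mathcal F(RX)$ is empty for every $X$, and the operation does not extend. The set $J$ in (H1) and (H2) therefore cannot be replaced by the class of all regular monomorphisms.
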